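\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\qed{\hfill$\square$}

\newtheorem{remark}{Remark}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}

\begin{document}
\title{Tightness and its failure for first passage percolation on
non-amenable Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the first passage time from the identity to the sphere of radius
$n$ in a non-amenable Cayley graph. Once centered, it is tight along
deterministic subsequences of density arbitrarily close to $1$, and along
the whole sequence if the graph has no dead ends. Subsequences cannot be
avoided in general: we construct a non-amenable Cayley graph on which the
fluctuations are of order at least $\sqrt n/\log n$ for infinitely many $n$.
This disproves the prediction of Benjamini and Zeitouni that all Cayley
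graphs of exponential growth are tight. We also prove point to point
tightness on the product of a tree with $\mathbb Z$, as conjectured by
Benjamini and Maillard, and on expanders. The positive results come from the
Dekking--Host argument, with a spectral gap in place of independence. The
counterexample comes from small cancellation theory.
\end{abstract}

\section{Introduction and main results}
We study first passage percolation (FPP) on the Cayley graph of an infinite
group $\Gamma$ with a finite symmetric generating set $S$. Thus, the edges
$\{x,xs\}$, $s\in S$, carry independent copies $\tau_e$ of a random variable
$\tau\geq0$ with $E\tau<\infty$, and $T(x,y)$ is the infimum of the total
weights of the paths from $x$ to $y$. With $d$ the graph distance and $o$
the identity, put
$$Z_n(x)=\min\{T(x,y):d(x,y)=n\},\qquad Z_n=Z_n(o).$$

Dekking and Host \cite{DH} showed that $Z_n-EZ_n$ is tight on regular trees.
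Bolthausen, Deuschel and Zeitouni \cite{BDZ} adapted their argument to the
maximum of the Gaussian free field, in the following form. Fluctuations are
bounded by increments of the mean, and a monotone sequence of linear growth
has bounded increments most of the time. The following prediction was made
shortly afterwards by Benjamini and Zeitouni \cite[Question 3]{BZ}.
\begin{conj}\label{conj-1}
On every Cayley graph of exponential growth, $\{Z_n-EZ_n\}_{n\geq1}$ is tight.
\end{conj}
As far as we know, the most general result to date is that of \cite{BZ},
which requires the graph to contain two disjoint copies of itself. Related
work, and the sources of our tools, are discussed in Section \ref{sec-bib}.

In this paper we prove Conjecture \ref{conj-1} along dense subsequences for
all non-amenable groups, and we show that it is false along the full
sequence. Say that the graph has {\it depth at most $K$} if every vertex $x$
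is within distance $K$ of a vertex $y$ with $d(o,y)>d(o,x)$. The case $K=1$
is that of {\it no dead ends}.

\begin{theo}\label{theo-main}
For every non-amenable Cayley graph there is a constant $C$ such that, for
all $n$,
\begin{equation}\label{eq-main}
E|Z_n-EZ_n|\leq C\,(E\tau+EZ_{n+1}-EZ_n).
\end{equation}
For each $\epsilon>0$, the left side is bounded on a deterministic set of
$n$ of lower density at least $1-\epsilon$. It is bounded over all $n$ if
there are no dead ends, and also if the depth is finite and $\tau$ is bounded
or exponential.
\end{theo}
The depth is finite, for instance, in every Cayley graph of an infinite
hyperbolic group \cite{Bo}. Our main result is that some such assumption is
needed.

\begin{theo}\label{theo-counter}
There is a non-amenable Cayley graph such that, for exponential weights and
infinitely many $n$,
\begin{equation}\label{eq-spread}
\sup_{t\in\mathbb R}P\Big(|Z_n-t|\leq\frac{\sqrt n}{\log n}\Big)\leq\frac9{10}.
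\end{equation}
In particular, Conjecture \ref{conj-1} is false.
\end{theo}

The method behind Theorem \ref{theo-main} also applies to point to point
passage times, where dead ends play no role.

\begin{theo}\label{theo-pp}
(a) Let $\Gamma$ be a non-amenable Cayley graph and $H$ a connected, locally
finite graph. On the Cartesian product $\Gamma\times H$, the passage time
$D=T((o,x),(o,y))$ satisfies $E|D-ED|\leq C\,E\tau$ for all $x,y\in H$, where
$C$ depends only on the Cayley graph $\Gamma$.

(b) Let $\tau$ be exponential, or bounded away from $0$ with finite variance.
Let $x,y$ be independent uniform vertices of a finite graph with degrees at
most $\Delta$ and edge expansion at least $h>0$. Then $E|T(x,y)-ET(x,y)|$ is
bounded in terms of $\Delta$, $h$ and the law of $\tau$ only.
\end{theo}
When $\Gamma$ is a regular tree, part (a) is the conjecture of Benjamini and
Maillard \cite{BM}. Part (b) answers, for these weights, the question on
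expanders in \cite[Question 6]{BZ}.

\section{Preliminary considerations}
The argument of \cite{DH,BDZ} reads the fluctuations of a random variable
from the gain obtained by taking the better of two independent copies. A
general Cayley graph offers no such copies. We show that, up to a constant
factor, a translate by one generator does just as well.

\subsection{Two basic lemmas}
Let $\Gamma$ act on a countable set of edges, with finite stabilizers. For a
function $f$ of the weights, write $f^s=f((\tau_{se})_e)$.

\begin{lemma}\label{lem-gap}
If $\Gamma$ is non-amenable, there is $C=C(\Gamma,S)$ such that every
integrable $f$ satisfies
$$E|f-Ef|\leq C\max_{s\in S}\big(E\max(f,f^s)-Ef\big).$$
\end{lemma}
\noindent{\bf Proof}
By Kesten's criterion \cite{Ke}, there is $C$ such that
\begin{equation}\label{eq-kesten}
\sum_g\varphi(g)^2\leq C\sum_{s\in S}\sum_g(\varphi(sg)-\varphi(g))^2,
\qquad\varphi\in\ell^2(\Gamma).
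\end{equation}
Suppose first that $f\in L^2$, and let $f=\sum_Ff_F$ be its orthogonal
(Hoeffding) decomposition, indexed by the finite sets of edges. Since
$(f^s)_{sF}=(f_F)^s$,
$$E(f-f^s)^2\geq\sum_F\big(\|f_{sF}\|_2-\|f_F\|_2\big)^2.$$
A nonempty $F$ has a finite stabilizer, so \eqref{eq-kesten} applies to
$\varphi(g)=\|f_{gF}\|_2$. Dividing by the order of the stabilizer and summing
over orbits gives ${\rm Var}f\leq C\sum_sE(f-f^s)^2$.

For general $f$, apply this to ${\bf 1}_{f>t}$ and integrate over $t$. With
$\tilde f$ an independent copy of $f$, we obtain
$$E|f-Ef|\leq E|f-\tilde f|\leq2C\sum_sE|f-f^s|.$$
Finally, $E|f-f^s|=2(E\max(f,f^s)-Ef)$, because $Ef^s=Ef$.\qed

\medskip
The second lemma controls the increments of the mean. Its first part is the
pigeonhole argument of \cite{BDZ}.

\begin{lemma}\label{lem-incr}
For each $N$, at most $\epsilon N$ of the integers $0\leq n<N$ satisfy
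$EZ_{n+1}-EZ_n>E\tau/\epsilon$. Under either assumption in the last sentence
of Theorem \ref{theo-main}, $\sup_n(EZ_{n+1}-EZ_n)<\infty$.
\end{lemma}
\noindent{\bf Proof}
The increments are nonnegative and $EZ_N\leq NE\tau$, which gives the first
claim. The time $Z_n$, and a vertex $y$ attaining it, are determined by the
weights inside the ball of radius $n$. If there are no dead ends, some edge at
$y$ leaves this ball, so the increment is at most $E\tau$. If the depth is at
most $K$, a path of at most $K$ edges leads from $y$ out of the ball. The
increment is then at most $K\|\tau\|_\infty$. For exponential weights it is at
most $KE\tau$, by lack of memory at the time $Z_n$.\qed

\subsection{Proof of Theorems \ref{theo-main} and \ref{theo-pp}}
We have $(Z_n)^s=Z_n(s)$. A vertex at distance $n+1$ from $o$ is at distance
at least $n$ from $s$, and therefore
$$\max(Z_n,Z_n(s))\leq Z_{n+1}+\tau_{\{o,s\}}.$$
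Lemma \ref{lem-gap} gives \eqref{eq-main}, and Lemma \ref{lem-incr} gives the
rest of Theorem \ref{theo-main}.

For Theorem \ref{theo-pp}(a), let $\Gamma$ act on the first coordinate. Then
$D^s=T((s,x),(s,y))$ exceeds $D$ by at most the weights of two fixed edges,
and Lemma \ref{lem-gap} applies.

We turn to (b). Let $N$ be the number of vertices and $\bar T$ the average of
$T$ over all ordered pairs. Applying expansion to level sets, every function
$\varphi$ satisfies
$$N^{-2}\sum_{v,v'}|\varphi(v)-\varphi(v')|\leq
\frac2{hN}\sum_e|\nabla\varphi(e)|.$$
In each argument, $T$ changes by at most $\tau_e$ across $e$. Hence
\begin{equation}\label{eq-spatial}
E|T(x,y)-\bar T|\leq2\Delta E\tau/h,
\end{equation}
and it remains to bound ${\rm Var}\,\bar T$.

Fix a geodesic for each pair, and let $q_e$ be the fraction of these geodesics
that use $e$. Let $(x',y')$ be a second independent pair, and $W$ the total
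weight of the edges common to the geodesics of $(x,y)$ and $(x',y')$. If
$W>0$, both geodesics visit two vertices $v,v'$ with $T(v,v')\geq W$.
Reconnecting them at $v$ and $v'$ shows that
$$2W\leq T(x,y)+T(x',y')-\min\{T(x,x')+T(y,y'),\,T(x,y')+T(y,x')\}.$$
So in all cases $2W$ is at most the sum of $|T-\bar T|$ over these six pairs.
By \eqref{eq-spatial},
$$E\sum_e\tau_eq_e^2=EW\leq6\Delta E\tau/h.$$
If $\tau\geq\tau_0>0$, the Efron--Stein inequality gives
${\rm Var}\,\bar T\leq E\tau^2\sum_eEq_e^2\leq E\tau^2\,EW/\tau_0$. For mean
one exponential weights, use instead the Poincar\'e inequality
${\rm Var}f\leq E\sum_e\tau_e(\partial_ef)^2$, together with
$\partial_e\bar T=q_e$ a.e.\qed

\section{A Cayley graph without tightness}
By \eqref{eq-main}, the mean must jump in any example for Theorem
\ref{theo-counter}, so all fast routes should end in dead ends at the same
radius. We arrange this as follows. One generator $a$ is given a large
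multiplicity, so that fast routes use few other letters and reach relatively
few group elements. We then add relations that shorten these elements to
length $n-3$. Among those that can be reached in time, we spare only elements
whose geodesics begin along one of boundedly many long segments. The optimal
route must follow such a segment, which produces the fluctuations. This is
repeated at infinitely many scales, keeping a supply of fast geodesic words
intact throughout.

\subsection{The presentations}
Words are over $a^{\pm1},b^{\pm1},c^{\pm1}$. We write $|w|$ for the length of
a word, $s(w)$ for the number of its letters other than $a^{\pm1}$, and
$\|g\|$ for the word length of a group element. Put $\lambda=10^{-3}$.

A {\it system} is a family of pairs $(w_i,u_i)$ of nonempty words, where $u_i$
is a positive word in $b,c$ with $|u_i|\geq10^6$, such that:
\begin{itemize}
\item[(S1)] $s(w_i)\leq\lambda|u_i|$;
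\item[(S2)] a word with two distinct occurrences, one in $u_i$ and one in
$u_j$ (possibly $i=j$), has length at most $\lambda\min(|u_i|,|u_j|)$;
\item[(S3)] for each $L$, at most $e^{\lambda L/15}$ pairs have $|u_i|=L$.
\end{itemize}
Its group is $G=\langle a,b,c\mid w_i=u_i\rangle$. A word is {\it clean} if it
is reduced and, for all $i$, shares no subword longer than $\lambda|u_i|$ with
$u_i^{\pm1}$.

We use van Kampen's lemma in its dual form \cite{BP}. A word $W$ is trivial in
$G$ if and only if it has a {\it picture}. This is a disc with $W$ written on
its boundary, containing disjoint discs ({\it cells}) on whose boundaries words
$(w_iu_i^{-1})^{\pm1}$ are written, and disjoint arcs that pair off all the
letters, respecting labels and orientations.

A picture is {\it minimal} if it has as few cells as possible; its subpictures
are then minimal too. In a minimal picture no arc joins the same position of
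the same relator on two cells, since such cells cancel. The boundary of a cell
consists of its $w$-part and its $u$-part, and the letters of $u$-parts are
called $u$-letters. The {\it area} $\alpha$ is the total number of $u$-letters.

\begin{lemma}\label{lem-area}
In a minimal picture for $W$, mark at most two disjoint clean subwords of $W$.
Then at least $0.96\,\alpha$ of the $u$-letters are joined to unmarked letters
of $W$. Moreover, a cell with index $i$ has at most $2\lambda|u_i|$ of its
$u$-letters joined to any one marked subword.
\end{lemma}
\noindent{\bf Proof}
A {\it band} is a maximal family of consecutive parallel arcs joining a
$u$-part to a $u$-part or to a marked subword. No band joins a cell to itself,
since $u_i$ is positive. By (S2), minimality and cleanness,
\begin{equation}\label{eq-band}
\mbox{each band at a cell with index $i$ has at most $\lambda|u_i|$ arcs.}
\end{equation}
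We prove the lemma by induction on the number of cells, for all pictures that
have at most two reduced marked subwords and satisfy \eqref{eq-band}. Note that
the conclusion forces $\alpha=0$ when the whole boundary is marked.

Suppose two cells are joined by $k\geq2$ bands. These cut the rest of the
picture into $k$ regions. At most three regions meet the outer boundary or the
$w$-part of one of the two cells. Any other region is a picture with fewer
cells, bounded by two subwords of $u$-parts, and it satisfies \eqref{eq-band}
when these are marked. By induction it has no cells. As the two subwords are
reduced, all its arcs run in parallel from one to the other, which contradicts
the maximality of the adjacent bands. Thus $k\leq3$.

In the same way, at most two bands join a cell to a given marked subword; the
exceptional regions are now those meeting the $w$-part and the rest of the
outer boundary. This gives the second claim.

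The cells, with adjacency given by bands, form a planar graph, which can be
oriented with out-degrees at most $5$. Bands between cells therefore use at
most $2\cdot5\cdot3\,\lambda\alpha$ of the $u$-letters. At most $4\lambda\alpha$
are joined to marked subwords, and by (S1) at most $\lambda\alpha$ are joined to
$w$-parts. Since $35\lambda<0.04$, the first claim follows.\qed

\begin{lemma}\label{lem-clean}
(i) Distinct clean words are distinct in $G$, and $G$ is non-amenable.

(ii) Let $\sigma$ be a reduced concatenation of at most two clean words. If
$v=\sigma$ in $G$, then $s(v)\geq s(\sigma)$. In particular, $\sigma$ is
geodesic if it contains no $a^{\pm1}$.

(iii) If the system is finite, then $G$ is hyperbolic.
\end{lemma}
\noindent{\bf Proof}
(i) A minimal picture for an equality between two clean words has no cells, so
the words coincide. Reduced words representing elements of the subgroup
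$\langle a,bab^{-1}\rangle$ of the free group are clean, so $G$ contains a free
group of rank two.

(ii) Take a minimal picture for $\sigma v^{-1}$ and mark $\sigma$. No arc joins
$\sigma$ to itself: it would cut off a picture with no cells, whereas $\sigma$
is reduced. Let $p$ count the $b$- and $c$-arcs between $\sigma$ and $v$. Lemma
\ref{lem-area} and (S1) give $s(\sigma)\leq p+5\lambda\alpha$ and
$s(v)\geq p+0.96\,\alpha$.

(iii) By Lemma \ref{lem-area}, the presentation satisfies a linear
isoperimetric inequality. For finite presentations this characterizes
hyperbolicity \cite{CDP}.\qed

\medskip
We next describe the fast geodesic words that will be kept intact. Fix a large
integer $M$, to be specified below. A {\it frame} is a pair of distinct words
$A,B$ of equal length, each a concatenation of copies of $a^Mb$ and $a^Mc$. Its
{\it reference words} are the subwords of concatenations of copies of $A$ and
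$B$. They are clean. The frame is {\it compatible} with the system if, for
every $i$, no subword of $w_i^{\pm1}$ equals a reference word of length at
least $|u_i|/4$ in the group defined by the pairs with $|u_j|<|u_i|$.

\begin{lemma}\label{lem-frame}
The reference words of a compatible frame are geodesic in $G$.
\end{lemma}
\noindent{\bf Proof}
Let $v$ equal a reference word $\sigma$ in $G$. Take a minimal picture for
$\sigma v^{-1}$, and mark $\sigma$. As above, no arc joins $\sigma$ to itself.

Fix a cell, with index $i$. The arcs from $\sigma$ to its $w$-part cut the
picture into regions, one of which meets $v$ and one of which meets the
$u$-part of the cell. These arcs therefore split into at most two runs, each
spanning a subpicture that equates a subword $\sigma'$ of $\sigma$ with a
subword of $w_i^{\pm1}$. By Lemma \ref{lem-area}, such a subpicture has area at
most $s(w_i)/0.96<|u_i|$. Compatibility now gives $|\sigma'|<|u_i|/4$.

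Thus at most $(\frac12+2\lambda)|u_i|$ arcs join $\sigma$ to the cell. If $p$
arcs join $\sigma$ to $v$, then $|\sigma|\leq p+0.51\,\alpha\leq|v|$.\qed

\medskip
The last lemma supplies new words $u$.

\begin{lemma}\label{lem-code}
Given a finite system and $L_0\geq\max(10^6,\max_i|u_i|)$, there is a positive
word $z$ in $b,c$ of length $L_0-2$ such that (S2) remains true when any one of
$bzb$, $bzc$, $czb$, $czc$ is added to the words $u_i$.
\end{lemma}
\noindent{\bf Proof}
Put $\ell(L)=\lceil\lambda L/2\rceil$. Call a positive word in $b,c$ allowed if
it shares no subword of length $\ell(|u_i|)$ with any $u_i$, and no subword of
length $\ell(L_0)$ occurs twice in it. Let $N_k$ count the allowed words of
length $k$, with $N_k=0$ for $k<0$.

If adding a letter spoils an allowed word, the offending subword is a suffix.
Given the preceding letters, this suffix is determined by the location of its
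other occurrence. By (S3), for $k<L_0$,
$$N_{k+1}\geq2N_k-\sum_{L\geq10^6}2Le^{\lambda L/15}N_{k+1-\ell(L)}.$$
Since $\sum_{L\geq10^6}2Le^{\lambda L/15}(2/3)^{\ell(L)-1}<1/2$, induction
gives $N_{k+1}\geq\frac32N_k$. Any allowed $z$ of length $L_0-2$ will do,
because $\ell(L)+1\leq\lambda L$.\qed

\subsection{The inductive step}
To a system with group $G$ we attach the Cayley graph of
$\Gamma=\mathbb Z_M\times G$ with generators
$$(f,a)^{\pm1}\ \ (f\in\mathbb Z_M),\qquad(0,b)^{\pm1},\qquad(0,c)^{\pm1}.$$
Then $\|g\|\leq d(o,(f,g))\leq\|g\|+2$. We say that $g$ is {\it reached} by time
$t$ if $T(o,(f,g))\leq t$ for some $f$.

Call a word $w$ {\it fast} (at scale $n$) if it is reduced and
$$|w|+s(w)\log M\leq161\,n.$$
At most $4^j2^{j+1}\binom{161n+j+1}{j+1}$ fast words have $s(w)=j$. We can
therefore fix $M$, once and for all, so that for large $n$ there are at most
$e^{\lambda n/20}$ fast words, and each has $s(w)\leq\lambda n/2$.

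\begin{prop}\label{prop-step}
Take a finite system with a compatible frame. For infinitely many $n$, one can
add to it finitely many pairs, all with $|u_i|=n-3$, so that the result is a
system with a compatible frame whose graph satisfies \eqref{eq-spread}.
\end{prop}

The proof occupies the rest of this subsection. We write $G$, $\Gamma$, $(A,B)$
for the given objects, and use primes for the new ones. Constants may depend on
the given objects but not on $n$, and ``w.h.p.'' means with probability tending
to $1$ as $n\to\infty$. We will prove \eqref{eq-spread} with a constant multiple
of $\sqrt n$ in place of $\sqrt n/\log n$, so we may normalize the weights to
have mean $M$.

We use lack of memory in the following form. At a stopping time $t$ of the
growth process there is a copy $\tilde T$ of $T$, independent of the past, such
that $T(o,z)\leq t+\tilde T(y,z)$ for all $z$ and all vertices $y$ already
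reached.

We also need four standard facts about the hyperbolic group $G$, see
\cite{CDP}. Write $(g|h)=(\|g\|+\|h\|-\|g^{-1}h\|)/2$. Call a word, or the path
that it labels, {\it $K$-taut} if its length exceeds the distance between its
endpoints by at most $K$. There is an integer $\delta$ such that the following
hold.
\begin{itemize}
\item[(H1)] $\min\{(g|k),(k|h)\}\leq(g|h)+\delta$ for all $g,h,k\in G$.
\item[(H2)] Let $x,y,z$ be geodesic words with $|y|>3\delta+2$. If $(x^{-1}|y)$
and $(y^{-1}|z)$ are at most $\delta+1$, then $xyz$ is $K_0$-taut, where
$K_0=6\delta+4$.
\item[(H3)] Two $K$-taut paths with the same endpoints are within distance
$2K+2\delta$ at equal times.
\item[(H4)] There is a constant $C_0$ such that, if $\bar g,\bar h$ are nearest
points to $g,h$ on a geodesic segment, then
$d(\bar g,\bar h)\leq C_0+(d(g,h)-d(g,\bar g))_+$.
\end{itemize}

Call subwords of positive or negative powers of $A$ {\it periodic}. They are
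geodesic by Lemma \ref{lem-frame}. Let $\rho_k^\pm$ consist of the first $k$
letters of $A^{\pm1}A^{\pm1}\cdots$. Then $(\rho_k^+|\rho_k^-)=0$, so by (H1),
for every $g$ and $k$,
\begin{equation}\label{eq-sign}
(g|\rho_k^+)\leq\delta\quad\mbox{or}\quad(g|\rho_k^-)\leq\delta.
\end{equation}
A sign that works for $k$ also works for all smaller $k$. Applying
\eqref{eq-sign} to $g^{-1}$, one of the elements $g\rho_k^\pm$ has length at
least $\|g\|+k-2\delta$. Hence $\Gamma$ has finite depth. By Theorem
\ref{theo-main}, $Z_k-t_k$ is tight on $\Gamma$, where $t_k=EZ_k$.

\medskip\noindent{\it Step 1: the choice of $n$.}
We have $Ee^{-40\tau}\leq1/(40M)$. Summing over the self-avoiding paths $\pi$
from $o$, with $T(\pi)$ the weight of $\pi$,
$$E\sum_\pi e^{|\pi|}M^{s(\pi)}e^{-40T(\pi)}\leq
\sum_{k\geq0}\Big(\frac{e(2M+4M)}{40M}\Big)^k\leq2.$$
Thus w.h.p.\ all such paths satisfy
\begin{equation}\label{eq-fast}
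|\pi|+s(\pi)\log M\leq40\,T(\pi)+\sqrt n.
\end{equation}
In the other direction, follow a periodic word from a given vertex, taking the
cheapest of the $M$ available edges at each letter $a^{\pm1}$. Every $M+1$
letters cost $2M$ on average. So
\begin{equation}\label{eq-follow}
\mbox{following $\rho_k^\pm$ takes time at most $3k$,}
\end{equation}
with probability tending to $1$ as $k\to\infty$.

It follows that $k/50\leq t_k\leq3k+O(1)$ for large $k$. In particular
$t_k-k/100\to\infty$, so infinitely many $n$ satisfy
\begin{equation}\label{eq-record}
t_{n+k}\geq t_n+k/100\qquad\mbox{for all }k\geq0.
\end{equation}
We consider only such $n$. Let $\theta<1/20$ be a positive constant, to be fixed
in Step 2. Let $m$ be the largest multiple of $|A|$ not exceeding $\theta n$, and
put $t^*=t_n+12m\leq4n$.

Call $g\in G$ {\it fast} if it is represented by a fast word, and fix one such
word $w(g)$. By \eqref{eq-fast}, w.h.p.\ all elements reached by time $t^*$ are
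fast.

\medskip\noindent{\it Step 2: the new frame.}
Put $q=\lfloor n/(10|A|)\rfloor$. Let $N$ be the number of elements $g$ with
$\|g\|\geq n-2$ that are reached by time $t^*$. We claim that $N\leq2^{q/2}$
w.h.p., if $\theta$ is small.

Let $p=P(\tau\leq1/400)$, and let $k=\lfloor\theta'n\rfloor$, where
$\theta'\in(0,1)$ is so small that $p^k\geq2^{-q/4}$ for large $n$. Set
$\theta=\theta'/5000$, so that $12m\leq k/400$. For each of the $N$ elements,
take a reached vertex above it. Using the generators with $f=0$, attach to this
vertex a path labelled $\rho_k^+$ or $\rho_k^-$ that ends at distance at least
$n'=n+k-2-2\delta$ from $o$. Each of these paths meets at most $2(k+1)^2$ of
them.

If $N>2^{q/2}$, we can thus select $2^{q/2}/(2(k+1)^2)$ disjoint paths. By lack
of memory, w.h.p.\ one of them is crossed in additional time at most $k/400$, and
then $Z_{n'}\leq t_n+k/200$. By \eqref{eq-record} and tightness, this last event
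has probability tending to $0$. The claim follows.

Now let $A',B'$ be uniformly random concatenations of $q$ words from $\{A,B\}$,
independent of each other and of the weights. Call a fast element $g$ {\it
protected} if some subword of $w(g)^{\pm1}$ equals, in $G$, a reference word of
$(A',B')$ of length at least $(n-3)/4$. Such a word contains $A'$ or $B'$, and it
is also a reference word of $(A,B)$.

By Lemmas \ref{lem-clean}(i) and \ref{lem-frame}, each subword of $w(g)^{\pm1}$
equals at most one reference word of $(A,B)$, and that word has length at most
$161n$. So a given $g$ is protected with probability $O(n^32^{-q})$. Together
with the claim, this lets us fix deterministic words $A'\neq B'$ such that
w.h.p.
\begin{equation}\label{eq-protect}
\mbox{no protected $g$ with $\|g\|\geq n-2$ is reached by time $t^*$.}
\end{equation}

\medskip\noindent{\it Step 3: special elements.}
Call $g$ {\it special} if it is fast, $\|g\|=n$, and it is represented by a
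$K_0$-taut word whose first $m$ letters and last $m$ letters each form a periodic
word. We claim that
\begin{equation}\label{eq-special}
P(\mbox{a special element is reached by time }t^*)\geq\tfrac12-o(1).
\end{equation}

Let $h$ be the first element of length $n-3m$ to be reached. W.h.p.\ this takes
time at most $Z_n\leq t_n+m$. Since $|A|$ divides $m$, we have
$(\rho_m^+)^{-1}=\rho_m^-$. By \eqref{eq-sign}, there is therefore a deterministic
$\rho\in\{\rho_m^+,\rho_m^-\}$ with $P((\rho^{-1}|h)\leq\delta)\geq1/2$.

Using lack of memory twice, first reach $\rho$, then move by a copy of $h$, and
then follow $\rho^\pm_{2m+K_0}$, with the sign given by \eqref{eq-sign} for
$h^{-1}$. By \eqref{eq-follow}, w.h.p.\ the total time is at most
$t_n+10m+3K_0\leq t^*$. If $(\rho^{-1}|h)\leq\delta$, then by (H2) the words
$\rho h\rho_j^\pm$, with $h$ written geodesically, are $K_0$-taut. One of them,
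with $2m\leq j\leq2m+K_0$, represents an element of length exactly $n$. This
element is w.h.p.\ fast by Step 1, and \eqref{eq-special} follows.

\medskip\noindent{\it Step 4: the new relations.}
Let $r$ be a large constant that depends only on $\delta$. Call the elements
$xgx'$, with $g$ special and $\|x\|,\|x'\|\leq r$, {\it nearly special}. This set
is closed under inversion. Let $\mathcal C$ be the set of fast elements $h$ with
$\|h\|\geq n-2$ that are neither protected nor nearly special.

For each $h\in\mathcal C$ in turn we add a pair $(w(h),u(h))$, as follows. Take $z$
from Lemma \ref{lem-code}, applied to the current system with $L_0=n-3$. The words
$bz,cz,zb,zc$ are clean for the original system. By Lemma \ref{lem-clean}(ii), in
$G$ we have $(bz|cz)=0$ and $((zb)^{-1}|(zc)^{-1})=0$. By (H1), we can thus choose
$u=u(h)$ among $bzb,bzc,czb,czc$ so that
\begin{equation}\label{eq-corner}
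(u|h)\leq\delta+1,\qquad(u^{-1}|h^{-1})\leq\delta+1.
\end{equation}
Conditions (S1) and (S3) hold by the choice of $M$, so we obtain a system. The
frame $(A',B')$ is compatible with it: for the old pairs because its reference
words are reference words of $(A,B)$, and for the new pairs because no
$h\in\mathcal C$ is protected.

In the new group $G'$, the elements of $\mathcal C$ have length at most $n-3$. We
claim that
\begin{equation}\label{eq-keep}
\mbox{every special element has length $n$ in $G'$.}
\end{equation}

Suppose instead that a special $g$ equals, in $G'$, a word $v$ with $|v|<n$. By
Lemma \ref{lem-area}, a minimal picture for $v\,w(g)^{-1}$ has area at most
$1.05n$. It contains a new cell because $\|g\|=n$ in $G$, and so it contains exactly
one, say for $h\in\mathcal C$. At most $0.05n$ of the $u$-letters of this cell are not
joined to the boundary, and at most $\lambda n$ are joined to $w(g)$. Hence one of
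them is joined to $v$.

Put $u=u(h)$. After inverting both $h$ and $u$ if necessary, we can write
$v=v_1yv_2$ and $u=u_1yu_2$, where $y$ is the letter on that arc. Cutting the
picture along the arc and around the cell leaves a picture with only old cells.
Therefore
\begin{equation}\label{eq-cut}
v_1^{-1}\,g\,v_2^{-1}=u_1^{-1}\,h\,u_2^{-1}\qquad\mbox{in }G.
\end{equation}

View both sides as paths, writing $g$ as the taut word in the definition of special
elements, and $h$ geodesically. The word $u$ is geodesic in $G$ by Lemma
\ref{lem-clean}(ii). By \eqref{eq-corner} and (H2), the right path is $K_0$-taut, and
its length is at least $2n-6$. The left path has length at most $2n-2+K_0$, so it is
$(2K_0+4)$-taut. By (H3), the two paths are within some $C_1=C_1(\delta)$ of each
other at equal times, counted from either end.

Suppose that $j=\min(m,|u_1|-|v_1|)$ is positive. Then the first $j$ letters of $g$,
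which form a periodic word $\sigma$, run alongside a subword $u'$ of $u_1^{-1}$ of
length $j$. Thus $u'=x\sigma x'$ in $G$, with $|x|,|x'|\leq C_1$. Lemma
\ref{lem-clean}(ii) gives
$$j=s(u')\leq2C_1+s(\sigma)\leq2C_1+1+j/2.$$
As $m\to\infty$, we conclude that $|u_1|-|v_1|\leq4C_1+2$. The same argument from
the other end gives $|u_2|-|v_2|\leq4C_1+2$.

The sum of these two differences is at least $(n-4)-(n-2)=-2$, so both are at most
$4C_1+4$ in absolute value. The subpaths $g$ and $h$ in \eqref{eq-cut} therefore
start within $5C_1+4$ of each other, and end within the same distance. With
$r=5C_1+4$, this makes $h$ nearly special, a contradiction. This proves
\eqref{eq-keep}.

\medskip\noindent{\it Step 5: fluctuations.}
By Lemma \ref{lem-area}, a word $W$ with $s(W)\leq n/2$ that is trivial in $G'$ is
trivial in $G$. So the map $\Gamma\to\Gamma'$ is injective on the set consisting of the
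vertices above fast elements and their neighbors. Give corresponding edges at the
vertices above fast elements the same weights in both graphs. W.h.p.\ the two growth
processes then agree up to time $t^*$.

Let $Z_n'$ be the passage time in $\Gamma'$. By \eqref{eq-special} and
\eqref{eq-keep}, with probability at least $\frac12-o(1)$ we have $Z'_n\leq t^*$, and
\eqref{eq-fast} and \eqref{eq-protect} hold. On this event, the optimal path lifts to a
self-avoiding path $\pi$ in $\Gamma$ of length at most $161n$. It ends above a fast
element $g$ whose length in $G'$, and hence in $G$, is at least $n-2$. This element is
neither in $\mathcal C$ nor protected. It is therefore nearly special.

Let $\gamma$ be the initial segment, of length $m$, of a geodesic in $G$ from the
identity to $g$. By (H3), $\gamma$ lies within bounded distance of a path $x\sigma$ with
$|x|\leq r$ and $\sigma$ periodic of length $m$. The number of such paths is bounded.
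So $\gamma$ lies in a deterministic set $V\subset G$ of size $O(n)$.

Project $\pi$ to $G$ and cut it into at most $161n/R+1$ pieces of length at most $R$.
The nearest point on $\gamma$ travels from one end of $\gamma$ to the other. By (H4), a
piece that starts at distance more than $R$ from $\gamma$ moves this point by at most
$C_0$, and any other piece moves it by at most $R+C_0$. Fix the constant $R$ so large
that $C_0(161n/R+1)\leq m/2$ for large $n$. Then at least $m/(2R+2C_0)\geq c_1n$ pieces
start within $R$ of $\gamma$, for a constant $c_1>0$.

Thus $\pi$ uses at least $c_1n$ edges of the deterministic set $F$ of edges at vertices
above the fast elements within distance $R$ of $V$. Since $|F|=O(n)$, there is $c_2>0$
such that w.h.p.\ fewer than $c_1n/2$ edges of $F$ have weight below $c_2$. We identify
$F$ with its image in $\Gamma'$. For large $n$, with probability at least $0.4$, the
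optimal path in $\Gamma'$ spends time at least $c_3n$ in $F$, where $c_3=c_1c_2/2$.

Multiply the weights in $F$ by $1-\eta/\sqrt n$, and let $Z_n''$ be the resulting passage
time. Then
$$P(Z_n''\leq Z_n'-c_3\eta\sqrt n)\geq0.4.$$
The relative entropy between the two laws of the weights is $O(\eta^2)$. By Pinsker's
inequality, for a small constant $\eta$ the laws of $Z_n'$ and $Z_n''$ are within $0.1$ in
total variation. If an interval of length less than $c_3\eta\sqrt n$ contained $Z_n'$ with
probability more than $0.9$, it would contain both $Z_n'$ and $Z_n''$ with probability
more than $0.7$. This is impossible, and Proposition \ref{prop-step} is proved.\qed

\subsection{Proof of Theorem \ref{theo-counter}}
Start from the empty system and the frame $(a^Mb,a^Mc)$. Apply Proposition
\ref{prop-step} repeatedly, at scales $n_1,n_2,\ldots$ with $n_{j+1}\geq10n_j$, and let
$G_j$ be the group after $j$ steps. The union of the systems is a system, so its group
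$G_\infty$ is non-amenable by Lemma \ref{lem-clean}(i).

By Lemma \ref{lem-area}, a word of length at most $2n_j+1$ that is trivial in $G_\infty$
is already trivial in $G_j$. The Cayley graphs of $\mathbb Z_M\times G_\infty$ and
$\mathbb Z_M\times G_j$ thus have the same ball of radius $n_j$. This ball determines the
law of $Z_{n_j}$, so \eqref{eq-spread} holds on $\mathbb Z_M\times G_\infty$ for every
$n=n_j$.\qed

\begin{remark}
By \eqref{eq-main}, in this example $EZ_{n+1}-EZ_n$ is at least of order
$\sqrt n/\log n$ at the radii $n_j$. The exceptional set left by the pigeonhole argument
of \cite{BDZ} is thus really present here.
\end{remark}
\begin{remark}
The proof of Lemma \ref{lem-gap} relies on non-amenability. We do not know whether
tightness along a dense subsequence holds on all amenable Cayley graphs of exponential
growth. In particular, we do not answer the question on the lamplighter group over
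$\mathbb Z$ in \cite[Question 1]{BZ}.
\end{remark}

\section{Some bibliographical remarks}\label{sec-bib}
The argument of \cite{DH,BDZ} was brought to FPP on general graphs in \cite{BZ}, with
applications to hyperbolic lattices and to the lamplighter graph over $\mathbb N$. For a
regular tree times a graph containing a ray, Benjamini and Maillard \cite{BM} bounded the
fluctuations in Theorem \ref{theo-pp}(a) by the logarithm of the distance. By contrast,
point to point passage times in hyperbolic groups have linear variance \cite{BaM}. On
sparse random graphs, limit laws for the passage time between random vertices are known
\cite{BHH}.

The $L^2$ inequality inside Lemma \ref{lem-gap} is the classical spectral gap of Bernoulli
actions of non-amenable groups, see \cite{KT,LN}. Groups of infinite depth were exhibited
in \cite{CT}. The idea of prescribing lengths of group elements by equating them with small
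cancellation words is due to Olshanskii \cite{Ol}, and Lemma \ref{lem-area} is in the spirit
of his estimates. For limits of hyperbolic groups over widely separated scales, see
\cite{OOS}. The counting in Lemma \ref{lem-code} is a standard device for avoiding subwords,
compare \cite{Mi}. Lower bounds on fluctuations by a small change of the weights, as in
Step 5, appear in \cite{PP,Ch}.

\end{document}
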